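\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\def\VV{\mathbb{V}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\wt{\widetilde}
\def\Pic{\operatorname{Pic}}
\def\NS{\operatorname{NS}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\ad{\operatorname{ad}}

\title{Cameral Covers, Noether--Lefschetz Theory, and the Fibers of the Hitchin Morphism}
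\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In what follows, $G$ is a simple algebraic group of adjoint type over $\CC$, of rank $r$, and $T$ is a maximal torus. We write $\fg$ and $\fh$ for their Lie algebras, $W$ for the Weyl group, and $p_1,\dots,p_r$ for homogeneous generators of the invariant polynomials on $\fg$. Their degrees are $d_1\leq\dots\leq d_r=h$, where $h$ is the Coxeter number. Let $X$ be a smooth connected projective variety of dimension $n\geq 1$ and let $L$ be an ample line bundle on $X$. A \textsl{Higgs bundle} is a principal $G$-bundle $E$ on $X$ together with a section $\varphi$ of $\ad E\otimes L$. It is \textsl{regular} if the centralizer of $\varphi$ has dimension $r$ at every point. The \textsl{Hitchin morphism} sends $(E,\varphi)$ to its \textsl{characteristic}
$$a=(p_1(\varphi),\dots,p_r(\varphi))\in A=\bigoplus_{i=1}^r H^0(X;L^{d_i}).$$
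In 1963, Kostant \cite{Kostant} found a normal form for the regular elements of $\fg$. Hitchin \cite{Hitchin} globalized it, and so attached to every $a\in A$ a regular Higgs bundle $\kappa(a)$ with characteristic $a$.

The problem is to find the other Higgs bundles with characteristic $a$. On a curve, for general $a$, they are parametrized by a finite union of abelian varieties. In any dimension, Donagi \cite{Donagi} and Donagi--Gaitsgory \cite{DG} describe the regular ones in terms of line bundles on a $W$-cover $\wt X_a\to X$, the cameral cover. This does not yet say what the fiber is, since one must still find the line bundles. On a surface this is a Noether--Lefschetz problem, and for $L=K_X$ it asks for the general fiber of the Hitchin morphism of Vafa--Witten theory \cite{TT}. Su and Wang \cite{SW} have solved it for $GL_m$, $m\geq 4$. As far as we know it has been open for the groups not of type $A$. We solve it for all groups, together with its counterparts in the other dimensions.

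\begin{main}
In {\rm (ii)} and {\rm (iii)}, assume that $L$ is globally generated and that $L^h$ is very ample.
\begin{enumerate}
\item[\rm (i)] Let $n\geq 3$. For every $a\in A$, the only regular Higgs bundle with characteristic $a$ is $\kappa(a)$. If $\wt X_a$ is smooth, as it is for general $a$ when $L$ is globally generated, then there is no other Higgs bundle with characteristic $a$.
\item[\rm (ii)] Let $n=2$. For very general $a\in A$, the only Higgs bundle with characteristic $a$ is $\kappa(a)$, with exactly two exceptions: $G=PGL_2$ and $H^0(X;K_X\otimes L)=0$; or $G=PGL_3$ and $(X,L)=(\PP^2,\cO(1))$. In these two cases there are infinitely many.
\item[\rm (iii)] Let $n=1$. Then $\kappa$ is the only rational section of the Hitchin morphism, with exactly one exception: $G=PGL_2$ and $(X,L)=(\PP^1,\cO(1))$.
\end{enumerate}
\end{main}

Uniqueness is meant up to isomorphism, and a rational section is a Higgs bundle defined over the function field of $A$ whose characteristic is the generic point. The hypothesis on $L$ holds whenever $L$ is very ample. It also holds for the canonical bundle of a curve of genus at least three, and in genus two if $G\neq PGL_2$. The corresponding results for an arbitrary reductive group follow formally (Corollary~\ref{reductive}).

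Behind (ii) there is a sharp Noether--Lefschetz theorem for the cameral surfaces themselves. We show in Theorem~\ref{NL} that $\Pic \wt X_a=\Pic X$ for very general $a$, except in the two cases above and in one more, namely type $B_2$ on $(\PP^2,\cO(1))$. In this third case the extra line bundles do not give rise to Higgs bundles.

For $GL_m$ and $L$ very ample, Su and Wang show that a smooth spectral cover has the same Picard group as $X$ if $n\geq 3$, and that a very general one does if $n=2$ and $m\geq 4$. Their proof follows Ravindra and Srinivas \cite{RS1,RS2}. It depends on the fact that these spectral covers form an open subset of a big and base point free linear system. For other groups this is not so: the spectral covers are special divisors and are usually singular, while the cameral covers are complete intersections constrained to have a large group of symmetries. Picard numbers of double covers of surfaces, which is the case $G=PGL_2$, were studied by Buium \cite{Buium}. Part (iii) is a statement of Franchetta type; for $SL_m$, compare Baraglia's determination of the automorphisms of the Higgs moduli space \cite{Baraglia}.

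The proof runs as follows. Regular Higgs bundles with characteristic $a$ are classified by $H^1(X;\cJ_a)$, where $\cJ_a$ is the automorphism sheaf of $\kappa(a)$. The technique of proving that such a group vanishes by computing line bundles and units on a finite cover is used by Friedman and Morgan \cite{FM}, with the adjoint quotient as base. A class in $H^1(X;\cJ_a)$ determines a line bundle on $\wt X_a$ for each root, and we show that the class is trivial as soon as these line bundles come from $X$. A Lefschetz theorem, valid for all cameral covers including the nonreduced ones, then gives (i). For (ii) we vary only the invariant of top degree. The cameral surfaces then become the inverse images of the hyperplane sections of a cone over $X$. Brylinski's theorem on the Radon transform \cite{Brylinski} shows that the monodromy is irreducible on the multiplicity space in $H^2$ of each nontrivial irreducible representation of $W$. Lefschetz's classical argument reduces the question to the nonvanishing of a Hodge number, which is read off from the coinvariant algebra of $W$. For (iii) we compute directly on the universal cameral curve.

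\subsection*{Notation and conventions}

The root lattice is denoted by $Q$. Since $G$ is adjoint, $Q$ is the character group of $T$, and the simple roots are a basis of it. The reflection in a root $\alpha$ is $s_\alpha$. The irreducible complex representations of $W$ are defined over $\QQ$, and we use the same letter for a representation and its rational form. Cohomology with coefficients in $\cJ_a$ is \'etale cohomology; constructible sheaves are taken in the classical topology. An \textsl{affine bundle} is a torsor under a vector bundle. \textsl{Very general} means outside a countable union of proper closed subvarieties. For a projective scheme $Z$, $\NS(Z)_\QQ$ is the span in $H^2(Z;\QQ)$ of the Chern classes of line bundles. We refer to the following hypothesis as $(*)$:
$$\text{$L$ is globally generated and $L^h$ is very ample.}\eqno(*)$$

\section{Preliminaries}

\subsection{Invariants of the Weyl group}

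Let $\rho^\vee$ be the cocharacter of $T$ on which every simple root takes the value $1$, and let $\fg=\bigoplus_m\fg_m$ be the corresponding grading. Choose a principal $\mathfrak{sl}_2$-triple $(x_+,2\rho^\vee,x_-)$ and a basis $x_1,\dots,x_r$ of the centralizer of $x_+$ with $x_i\in\fg_{d_i-1}$. By \cite{Kostant}, we can and do choose the $p_i$ so that $p_i(x_-+\sum_j c_jx_j)=c_i$. Kostant also shows that the differential of $p=(p_1,\dots,p_r)\colon\fg\to\CC^r$ is surjective exactly at the regular elements. The restrictions of the $p_i$ to $\fh$ generate $\CC[\fh]^W$, and $p|\fh$ is \'etale at the regular elements of $\fh$.

For a root $\alpha$, set $\delta_\alpha=\prod_{\beta\in W\alpha}\beta$. Viewed as a polynomial in $p_1,\dots,p_r$, it is a reduced equation for the hypersurface $p(\Ker\alpha)$.

\begin{lemma}\label{Coxeter}
A nonzero $\xi\in\fh$ with $p_1(\xi)=\dots=p_{r-1}(\xi)=0$ is regular. Up to a nonzero constant, $\delta_\alpha$ is monic in $p_r$.
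\end{lemma}

\begin{proof}
A Coxeter element has a regular eigenvector $\xi_0$ with eigenvalue $e^{2\pi i/h}$, and $d_i<h$ for $i<r$ \cite[V, \S6.2]{Bourbaki}. Hence $p_i(\xi_0)=0$ for $i<r$, and $\xi$ is conjugate to a multiple of $\xi_0$. In particular the weighted homogeneous polynomial $\delta_\alpha$ is not zero at $(0,\dots,0,1)$, which gives the second statement.
\end{proof}

By Chevalley's theorem, $\CC[\fh]=\mathcal H\otimes\CC[\fh]^W$, where $\mathcal H=\bigoplus_e\mathcal H_e$ is a graded copy of the regular representation and $\mathcal H_0=\CC$. The degrees $e_1(\chi),\dots,e_{\dim\chi}(\chi)$ in which an irreducible representation $\chi$ occurs in $\mathcal H$ are its \textsl{exponents}. Let $e(\chi)$ be the largest one.

\begin{lemma}\label{exponents}
If $\chi$ is irreducible and nontrivial, then $e(\chi)\geq 3$, except in the following cases:
\begin{enumerate}
\item[\rm (i)] type $A_1$, $\chi=\fh$, and $e(\chi)=1$;
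\item[\rm (ii)] type $A_2$, $\chi=\fh$, and $e(\chi)=2$;
\item[\rm (iii)] type $B_2$, $\chi$ is one of the two nontrivial linear characters other than the sign, and $e(\chi)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded trace of $w$ on $\mathcal H$ is $\prod_i(1-t^{d_i})/\det(1-tw)$. Its derivative at $t=1$ is $|W|/2$ times the number of positive roots if $w=1$, is $-|W|/2$ if $w$ is a reflection, and is zero otherwise. Therefore
$$\sum_je_j(\chi)=\sum_{\alpha>0}m_\alpha,$$
where $m_\alpha$ is the dimension of the $(-1)$-eigenspace of $s_\alpha$ on $\chi$. The simple reflections have no common fixed vector in $\chi$, so the sum of the $m_\alpha$ over the simple roots is at least $\dim\chi$. An orbit of roots which contains $k$ simple roots has $kh$ elements \cite[VI, \S1.11, Prop.~33]{Bourbaki}. Thus $\sum_je_j(\chi)\geq (h/2)\dim\chi$, and $e(\chi)\geq 3$ if $h\geq 5$. In the remaining types the exponents of the nontrivial irreducible representations are as follows: $(1)$ for $A_1$; $(1,2)$, $(3)$ for $A_2$; $(1,2,3)$, $(2,4)$, $(3,4,5)$, $(6)$ for $A_3$; and $(1,3)$, $(2)$, $(2)$, $(4)$ for $B_2$.
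\end{proof}

\subsection{Preliminaries on perverse sheaves}

We need the following form of the Lefschetz hyperplane theorem; for general results of this kind see \cite{GM}.

\begin{lemma}\label{Artin}
Let $\overline Y$ be a projective variety and let $Y$ be a smooth open subset of pure dimension $N$. Let $\overline Z\subseteq\overline Y$ be a closed subset whose complement is a union of $c\geq 1$ affine open sets, and set $Z=\overline Z\cap Y$. Suppose that, near each point of $\overline Z-Z$, the triple $(\overline Y,Y,\overline Z)$ is homeomorphic to $(\overline Z\times B,Z\times B,\overline Z\times\{0\})$, where $B$ is a ball. Then, for every field $k$, the map $H^i(Y;k)\to H^i(Z;k)$ is bijective for $i<N-c$ and injective for $i=N-c$.
\end{lemma}

\begin{proof}
Let $j\colon Y\to\overline Y$ be the inclusion and $\cK=Rj_*k$. Since $Rj_*$ is left $t$-exact, $\cK[N]$ lies in ${}^pD^{\geq0}$. By Artin's theorem \cite[4.1.2]{BBD}, $H^i_c(U;\cK)=0$ for $i<N$ and every affine open set $U$. By Mayer--Vietoris and induction on $c$, $H^i_c(\overline Y-\overline Z;\cK)=0$ for $i\leq N-c$. Now $H^i(\overline Y;\cK)=H^i(Y;k)$, and the local product structure gives $H^i(\overline Z;\cK|\overline Z)=H^i(Z;k)$. The lemma follows from the long exact sequence of the pair $(\overline Y,\overline Z)$.
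\end{proof}

Let $\PP$ be a projective space of dimension $d\geq2$, let $\PP^\vee$ be its dual, and let $q_1,q_2$ be the projections of the incidence variety to $\PP$ and $\PP^\vee$. The \textsl{Radon transform} of a perverse sheaf $\cK$ on $\PP$, with complex coefficients, is
$$\mathcal R(\cK)={}^pH^0\big(Rq_{2*}q_1^*\cK[d-1]\big).$$

\begin{theorem}[Brylinski {\cite[\S5]{Brylinski}}; see also {\cite[Chap.~IV]{KW}}]\label{Radon}
The functor $\mathcal R$ induces an equivalence between the categories of perverse sheaves on $\PP$ and on $\PP^\vee$, each taken modulo the Serre subcategory of constant perverse sheaves. In particular, if $\cK$ is simple, then at most one composition factor of $\mathcal R(\cK)$ is nonconstant.
\end{theorem}

\subsection{A lemma on surfaces}

\begin{lemma}\label{adjoint}
Let $n=2$ and suppose that $L$ is globally generated. Then $H^0(X;K_X\otimes L^m)\neq0$ for $m\geq3$. The same is true for $m=2$ unless $(X,L)=(\PP^2,\cO(1))$.
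\end{lemma}

\begin{proof}
Let $P(m)=h^0(X;K_X\otimes L^m)$, and let $g$ be the genus of a general member of $|L|$, which is a smooth connected curve. Kodaira vanishing and Riemann--Roch give
$$P(m+1)-P(m)=g-1+m(L\cdot L)\qquad(m\geq1).$$
This is positive unless $m=1$ and $L\cdot L=1$. If $L\cdot L=1$, then $|L|$ defines a finite morphism of degree one onto a plane, which is an isomorphism.
\end{proof}

\section{Automorphism sheaves and Higgs bundles}

\subsection{Cameral covers and the automorphism sheaf}

In order to include the generic point of $A$, we work here with a smooth variety $S$ over a field $k\supseteq\CC$, a line bundle $L$ on $S$, and $a\in\bigoplus_iH^0(S;L^{d_i})$. Let $E_0$ be the $G$-bundle induced from $L$ by $\rho^\vee$. Then $\ad E_0\otimes L=\bigoplus_m\fg_m\otimes L^{m+1}$, and we define
$$\kappa(a)=\Big(E_0,\ x_-+\sum_ia_ix_i\Big).$$

\begin{defn}
The \textsl{cameral cover} $\pi\colon\wt S\to S$ is the subscheme of the total space of $\fh\otimes L$ with equations $p_i=a_i$, $1\leq i\leq r$. For a root $\alpha$, $D_\alpha\subseteq\wt S$ is the subscheme $\alpha=0$, which is the fixed scheme of $s_\alpha$. The sheaf of automorphisms of $\kappa(a)$, in the \'etale topology of $S$, is $\cJ_a$.
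\end{defn}

The morphism $\pi$ is finite and flat, and there is a $W$-equivariant isomorphism
\begin{equation}\label{direct}
\pi_*\cO_{\wt S}\cong\bigoplus_e\mathcal H_e\otimes L^{-e}.
\end{equation}
For $U\to S$ \'etale, put $\wt U=U\times_S\wt S$. The group $W$ acts on morphisms $u\colon\wt U\to T$ by $(w\cdot u)(y)=w(u(w^{-1}y))$. We quote the following from \cite[Theorems 4.4 and 11.6]{DG}; see also \cite[\S\S2.1--2.4]{Ngo}.

\begin{theorem}\label{gerbe}
Every regular Higgs bundle on $S$ with characteristic $a$ is \'etale locally isomorphic to $\kappa(a)$, so that such Higgs bundles are classified by $H^1(S;\cJ_a)$. The group $\cJ_a(U)$ is the group of $W$-invariant morphisms $u\colon\wt U\to T$ such that, for every root $\alpha$, $\alpha(u)=1$ on the preimage of $D_\alpha$.
\end{theorem}

Regularity is often automatic (for curves, compare \cite[\S4.7]{Ngo}):

\begin{lemma}\label{regular}
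If $\wt S$ is smooth over $k$, then every Higgs bundle on $S$ with characteristic $a$ is regular.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed and that $E$ and $L$ are trivial, so that $a=p\circ\varphi$. Let $x\in S$. After a conjugation, the Jordan decomposition of $y=\varphi(x)$ is $\xi+\nu$ with $\xi\in\fh$. Smoothness of $\wt S$ at $(x,\xi)$ says that the images of $da_x$ and of $d(p|\fh)_\xi$ span $k^r$. The first image is contained in that of $dp_y$. We claim that the second is too. The map $d(p|\fh)_\xi$ is invariant under the stabilizer $W_\xi$, so its image is the image of $\fh^{W_\xi}$. An element $\eta\in\fh^{W_\xi}$ is central in the centralizer of $\xi$ and hence commutes with $\nu$. Thus $p(\xi+t\eta)=p(y+t\eta)$, which proves the claim. So $dp_y$ is surjective, and $y$ is regular.
\end{proof}

Now let $S=X$ and write $\wt X_a$ for the cameral cover. Let $Y$ be the total space of $\fh\otimes L$ and let $\mathcal X\subseteq Y\times A$ be the universal cameral cover. It is flat and projective over $A$. Let $A^\circ\subseteq A$ be the open set over which it is smooth. If $L$ is globally generated, then $\mathcal X\to Y$ is an affine bundle. In this case $\mathcal X$ is smooth and irreducible, and $A^\circ$ is dense by generic smoothness.

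\subsection{Statement of the main theorem}

Call $(G,X,L)$ \textsl{exceptional} if it is one of the exceptions listed in the theorem of the introduction. By Theorem~\ref{gerbe} and Lemma~\ref{regular}, that theorem is a consequence of the following one.

\begin{theorem}\label{vanishing}
\begin{enumerate}
\item[\rm (i)] If $n\geq3$, then $H^1(X;\cJ_a)=0$ for every $a\in A$.
\item[\rm (ii)] Let $n=2$, assume $(*)$, and let $a$ be very general. Then $H^1(X;\cJ_a)$ is infinite if $(G,X,L)$ is exceptional, and is zero otherwise.
\item[\rm (iii)] Let $n=1$, assume $(*)$, let $\KK=\CC(A)$, and let $a$ be the generic point of $A$. Then $H^1(X_\KK;\cJ_a)=0$ if and only if $(G,X,L)$ is not exceptional.
\end{enumerate}
\end{theorem}

\subsection{A criterion for triviality}

We return to a general $S$. Represent a class $\tau\in H^1(S;\cJ_a)$ by a cocycle $\{u_{ij}\}$ on an \'etale cover $\{U_i\}$. For $\lambda\in Q$, let $M_\lambda$ be the line bundle on $\wt S$ with generators $m_{\lambda,i}$ over $\wt U_i$, related by $m_{\lambda,j}=\lambda(u_{ij})m_{\lambda,i}$. Since the $u_{ij}$ are invariant, $w^*M_{w\lambda}\cong M_\lambda$. In this way we obtain a homomorphism
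$$H^1(S;\cJ_a)\to\Hom_W(Q,\Pic\wt S).$$

\begin{proposition}\label{criterion}
Suppose that $H^0(\wt S;\cO)=k$ and that, for every simple root $\alpha$, the following hold:
\begin{enumerate}
\item[\rm (a)] $D_\alpha$ is nonempty and connected;
\item[\rm (b)] an \'etale double cover of $\wt S$ which has a section over $D_\alpha$ is trivial;
\item[\rm (c)] $M_\alpha$ is the pullback of a line bundle on $S$.
\end{enumerate}
Then $\tau=0$.
\end{proposition}

\begin{proof}
Fix a simple root $\alpha$. Since $\alpha(u_{ij})=1$ on $D_\alpha$, the restrictions of the $m_{\alpha,i}$ patch to a trivialization $t_\alpha$ of $M_\alpha|D_\alpha$. Since $s_\alpha^*\alpha(u_{ij})=\alpha(u_{ij})^{-1}$, the products $m_{\alpha,i}\otimes s_\alpha^*m_{\alpha,i}$ patch to a trivialization $q$ of $M_\alpha\otimes s_\alpha^*M_\alpha$. By (c), there is an isomorphism $s_\alpha^*M_\alpha\cong M_\alpha$ which is the identity over $D_\alpha$. So we may view $q$ as a trivialization of $M_\alpha^2$ whose restriction to $D_\alpha$ is $t_\alpha^2$.

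The square roots of $q$ form an \'etale double cover of $\wt S$, and $t_\alpha$ is a section of it over $D_\alpha$. By (a) and (b), $t_\alpha$ extends to a section over $\wt S$. This section is a trivialization of $M_\alpha$. Write it over $\wt U_i$ as $v_{\alpha,i}m_{\alpha,i}$. Then $v_{\alpha,i}$ is an invertible function which is equal to $1$ on $D_\alpha$.

The simple roots are a basis of the character group of $T$. Hence there are morphisms $v_i\colon\wt U_i\to T$ with $\alpha(v_i)=v_{\alpha,i}$ for all simple $\alpha$, and they satisfy $u_{ij}=v_iv_j^{-1}$. It remains to see that $v_i\in\cJ_a(U_i)$. For $\alpha$ simple, the quotients $(s_\alpha\cdot v_i)v_i^{-1}$ patch to a morphism $\wt S\to T$, which must be a constant $c\in T(k)$. On $D_\alpha$ we have
$$s_\alpha\cdot v_i=v_i\,\alpha^\vee(\alpha(v_i))^{-1}=v_i,$$
and so $c=1$. Thus $v_i$ is $W$-invariant. The condition $\alpha(v_i)=1$ on $D_\alpha$ holds for the simple roots, and hence by invariance for all roots.
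\end{proof}

\section{The topology of cameral covers}

\subsection{A Lefschetz theorem}

Given $a\in A$, write $a'=(a_1,\dots,a_{r-1})$, and let $Z_{a'}\subseteq Y$ be defined by the equations $p_i=a_i$ for $i<r$. In this subsection and the next, $L$ is only assumed to be ample and $a$ is arbitrary.

\begin{proposition}\label{Lefschetz}
Let $(Z,m)$ be one of the pairs
$$(D_\alpha,\,n-1),\qquad(\wt X_a,\,n),\qquad(Z_{a'},\,n+1).$$
For every field $k$, the map $H^i(X;k)\to H^i(Z;k)$ is bijective for $i<m$ and injective for $i=m$.
\end{proposition}

\begin{proof}
Let $R=\bigoplus_{j\geq0}H^0(X;L^j)$, let $C=\Spec R$, and let $v\in C$ be the vertex. Set $\overline Y=\Proj(R\otimes\CC[\fh])$, for the total grading. Then $Y=((C-\{v\})\times\fh)/\CC^*$ is a smooth open subset of $\overline Y$ of dimension $n+r$, homotopy equivalent to $X$. Its complement is the projective space of lines in $\fh$. The functions $p_i-a_i$ and $\alpha$ are homogeneous of positive degree, so each is nonzero exactly on an affine open subset of $\overline Y$. The set $Z$ is defined in $Y$ by $c=n+r-m$ of these functions. Let $\overline Z$ be their zero set in $\overline Y$. If $c=0$, then $Z=Y$. Otherwise we need only check the local hypothesis of Lemma~\ref{Artin}.

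For $D_\alpha$ and $\wt X_a$ we have $\overline Z=Z$, because $p_1,\dots,p_r$ have no common zero in $\fh-\{0\}$. For $Z_{a'}$, a point of $\overline Z-Z$ is represented by $(v,\xi_0)$ with $\xi_0\neq 0$ and $p_i(\xi_0)=0$ for $i<r$. Choose a linear form $\ell$ with $\ell(\xi_0)=1$. The open set $\ell\neq0$ of $\overline Y$ is $C\times\Sigma$, where $\Sigma=\{\ell=1\}\subseteq\fh$. By Lemma~\ref{Coxeter}, $\xi_0$ is regular, so that $dp_1,\dots,dp_{r-1}$ are independent at $\xi_0$. By Euler's formula their common kernel is the line through $\xi_0$, which is transverse to $\Sigma$. Therefore
$$(z,\xi)\mapsto\big(z,\ p_1(\xi)-a_1(z),\dots,p_{r-1}(\xi)-a_{r-1}(z)\big)$$
is a local analytic isomorphism from $C\times\Sigma$ to $C\times\CC^{r-1}$ at $(v,\xi_0)$. It carries $Y$ to $(C-\{v\})\times\CC^{r-1}$ and $\overline Z$ to $C\times\{0\}$, as required.
\end{proof}

Since $k$ is arbitrary, the integral homology of the pair $(Y,\wt X_a)$ vanishes in degrees at most $n$. The universal coefficient theorem gives:

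\begin{corollary}\label{integral}
The map $H^i(X;\ZZ)\to H^i(\wt X_a;\ZZ)$ is bijective for $i<n$. For $i=n$ it is injective with torsion free cokernel. \qed
\end{corollary}

\subsection{Picard groups}

\begin{lemma}\label{Picard}
Let $n\geq2$. Then $\pi^*\colon\Pic X\to\Pic\wt X_a$ is injective. Its image consists of the line bundles whose rational Chern class lies in $\pi^*H^2(X;\QQ)$. If $n\geq3$, it is an isomorphism.
\end{lemma}

\begin{proof}
By (\ref{direct}) and Kodaira vanishing, $H^i(X;\cO)\to H^i(\wt X_a;\cO)$ is bijective for $i\leq1$ and injective for $i=2$. We compare the exponential sequences of $X$ and of the possibly nonreduced space $\wt X_a$. Injectivity follows from Corollary~\ref{integral}. Suppose that $c_1(M)$ comes from $X$ rationally. By the same corollary, $c_1(M)=\pi^*\gamma$ with $\gamma\in H^2(X;\ZZ)$. The image of $\gamma$ in $H^2(X;\cO)$ is zero, because it becomes zero on $\wt X_a$. So $\gamma=c_1(M_0)$, and $M\otimes\pi^*M_0^{-1}$ comes from $H^1(\wt X_a;\cO)=H^1(X;\cO)$. Hence $M$ is a pullback. If $n\geq3$, the condition on $c_1(M)$ always holds.
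\end{proof}

For $n\geq2$, formula (\ref{direct}) shows that $H^0(\wt X_a;\cO)=\CC$. Proposition~\ref{Lefschetz} with $k=\ZZ/2\ZZ$ shows that $D_\alpha$ is nonempty and connected and that
$$H^1(\wt X_a;\ZZ/2\ZZ)=H^1(X;\ZZ/2\ZZ)\to H^1(D_\alpha;\ZZ/2\ZZ)$$
is injective. Thus, of the hypotheses of Proposition~\ref{criterion}, only (c) remains to be checked. For $n\geq3$ it holds by Lemma~\ref{Picard}. This proves Theorem~\ref{vanishing}(i). For surfaces we obtain the following.

\begin{proposition}\label{lattice}
If $n=2$, then $H^1(X;\cJ_a)$ is a free abelian group whose rank is the multiplicity of $\fh$ in $\NS(\wt X_a)_\QQ$.
\end{proposition}

\begin{proof}
The Chern classes of the $M_\lambda$ define a homomorphism
$$c\colon H^1(X;\cJ_a)\to\Hom_W(Q,\NS(\wt X_a)_\QQ)$$
with finitely generated image. By Lemma~\ref{Picard} and Proposition~\ref{criterion}, $c$ is injective. To see that its image spans, let $\mu$ be a cocharacter of $T$ and $M$ a line bundle on $\wt X_a$. Since $\pi$ is finite, $M$ has transition functions $b_{ij}$ on a cover of the form $\{\wt U_i\}$. Set $u_{ij}=\prod_{w\in W}w\cdot\mu(b_{ij})$. This is invariant. Moreover $\alpha(u_{ij})=1$ on $D_\alpha$, because there the contributions of $w$ and $s_\alpha w$ cancel. The image of $\{u_{ij}\}$ under $c$ is $\sum_ww(\mu\otimes c_1(M))$, and these elements span the invariants.
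\end{proof}

\subsection{Monodromy}

In this subsection $n=2$ and $(*)$ holds. For an irreducible representation $\chi$ of $W$, the spaces
$$V_\chi(a)=\Hom_W(\chi,H^2(\wt X_a;\QQ)),\qquad a\in A^\circ,$$
form a variation of Hodge structure $\VV_\chi$ on $A^\circ$. By (\ref{direct}) and Serre duality,
\begin{equation}\label{Hodge}
\dim V_\chi(a)^{0,2}=\sum_jh^0\big(X;K_X\otimes L^{e_j(\chi)}\big).
\end{equation}

\begin{proposition}\label{irreducible}
If $\chi$ is nontrivial, then the local system $\VV_\chi$ is irreducible or zero.
\end{proposition}

\begin{proof}
We use complex coefficients. The schemes $Z_{a'}$ are the fibers of a family whose total space is an affine bundle over $Y$. So we can fix $a'$ such that $Z=Z_{a'}$ is smooth and such that the open subset
$$U=\{b:(a',b)\in A^\circ\}$$
of $F=H^0(X;L^h)$ is nonempty. It is enough to prove the statement for $\VV_\chi|U$. Let
$$\mathcal Z=\{(z,b)\in Z\times F:p_r(z)=b(x)\},$$
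where $x$ is the image of $z$ in $X$. The fiber of the projection $\psi\colon\mathcal Z\to F$ over $b$ is $\wt X_{(a',b)}$, and $\mathcal Z\to Z$ is an affine bundle.

We first show that $\VV_\chi|U$ has no constant composition factor. It is semisimple \cite[4.2.6]{Deligne}, so it suffices to show that it has no invariants. Apply the global invariant cycle theorem \cite[4.1.1]{Deligne} to a smooth compactification of $\mathcal Z$. It shows that every monodromy invariant class in $H^2(\wt X_{(a',b)})$ is the restriction of a class on $\mathcal Z$. But $H^2(\mathcal Z)=H^2(Z)=H^2(X)$ by Proposition~\ref{Lefschetz}, and $W$ acts trivially on this space.

It remains to show that there is at most one nonconstant composition factor. Let $Y'$ be the total space of $L^h$. The morphism $p_r\colon Z\to Y'$ is finite and identifies $Y'$ with $Z/W$. By Lemma~\ref{Coxeter}, $W$ acts freely over a dense open subset of $Y'$. By Proposition~\ref{Lefschetz}, the smooth threefold $Z$ is connected. Hence the sheaf
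$$\mathcal F=\Hom_W(\chi,p_{r*}\CC_Z)$$
restricts to an irreducible local system on a dense open subset of $Y'$. Since $Z$ is smooth and $p_r$ is finite, $\mathcal F[3]$ is the intersection complex of this local system. It is therefore a simple perverse sheaf.

The linear system $|L^h|$ embeds $X$ in a projective space of dimension $d-1$, where $d=\dim F$. This identifies $Y'$ with the complement of the vertex in the cone over $X$, inside a projective space $\PP$ of dimension $d$. The hyperplanes which miss the vertex form an open subset of $\PP^\vee$ isomorphic to $F$, and the hyperplane corresponding to $b$ meets the cone in the graph of $b$. Let $\cK$ be the intermediate extension of $\mathcal F[3]$ to $\PP$, which is again simple. By proper base change,
$$\big(Rq_{2*}q_1^*\cK[d-1]\big)\big|F=\Hom_W(\chi,R\psi_*\CC_{\mathcal Z})[d+2].$$
Over $U$ the cohomology sheaves of this complex are local systems. Consequently $\mathcal R(\cK)|U=(\VV_\chi|U)[d]$. Restriction to $U$ is exact and takes a simple perverse sheaf to one which is simple or zero. The result now follows from Theorem~\ref{Radon}.
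\end{proof}

\begin{corollary}\label{dichotomy}
Let $\chi$ be nontrivial and $a$ very general. If the number {\rm(\ref{Hodge})} is positive, then $\chi$ does not occur in $\NS(\wt X_a)_\QQ$. If it is zero, then $\chi$ occurs with multiplicity $\dim V_\chi(a)$.
\end{corollary}

\begin{proof}
In a smooth projective family, the rational divisor classes on a very general fiber form the stalk of a local subsystem, all of whose stalks consist of divisor classes; see \cite[\S\S3.3 and 5.3]{Voisin}. The $\chi$-part of this subsystem is $0$ or $\VV_\chi$ by Proposition~\ref{irreducible}. By the Lefschetz theorem on $(1,1)$-classes, it is $\VV_\chi$ exactly when $V_\chi(a)^{0,2}=0$.
\end{proof}

\section{Explicit examples}

Here we work out the three root systems singled out by Lemma~\ref{exponents}. They account for all of the exceptions. We assume $(*)$ and take $a$ general. Except in Remark~\ref{line}, $n=2$.

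\subsection{Type $A_1$: $G=PGL_2$}

The cameral cover is a double cover of $X$, branched along a smooth curve $B\in|L^2|$. It has the same odd Betti numbers as $X$, by Corollary~\ref{integral} and Poincar\'e duality. So $\dim V_\fh(a)$ is the difference of the Euler characteristics of $X$ and of $B$. Let $q$ be the irregularity of $X$ and let $g\geq q$ be the genus of a smooth member of $|L|$. The adjunction formula gives
$$\dim V_\fh(a)=b_2(X)-2+4(g-q)+2(L\cdot L)>0.$$
The number (\ref{Hodge}) is $h^0(X;K_X\otimes L)$. If it is zero, then $H^1(X;\cJ_a)$ is infinite by Proposition~\ref{lattice}. For $(\PP^2,\cO(1))$, for instance, $\wt X_a$ is a quadric and the group is $\ZZ$.

\begin{remark}\label{line}
Let $(X,L)=(\PP^1,\cO(1))$. The generic characteristic is a binary quadratic form over $\KK$. Its Clifford algebra is a quaternion algebra, which defines a $PGL_2$-bundle on $\PP^1_\KK$. The two generators of the algebra are the coefficients of a Higgs field whose square is the given form. The bundle becomes trivial over the algebraic closure of $\KK$, whereas $E_0$ does not. So $H^1(X_\KK;\cJ_a)\neq0$ in this case.
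\end{remark}

\subsection{Type $A_2$: $G=PGL_3$}

Let $(X,L)=(\PP^2,\cO(1))$. The quotient of $\wt X_a$ by a reflection is the usual spectral cover, which is a smooth cubic surface. Its second Betti number is $7$. A reflection fixes a line in $\fh$ and no nonzero vector in the sign representation, so $\dim V_\fh(a)=6$. The exponents of $\fh$ are $1$ and $2$, so (\ref{Hodge}) is zero. Thus $H^1(X;\cJ_a)\cong\ZZ^6$.

\subsection{Type $B_2$: $G=SO_5$}

Again let $(X,L)=(\PP^2,\cO(1))$, and let $\chi$ be one of the two characters with exponent $2$. The quotient of $\wt X_a$ by $\Ker\chi$ is the double plane branched along one of the two quartics $\delta_\alpha(a)=0$. This quartic is general, by Lemma~\ref{Coxeter}. The quotient is therefore a del Pezzo surface of degree two, and $\chi$ occurs seven times in $\NS(\wt X_a)_\QQ$. On the other hand, the exponents of $\fh$ are $1$ and $3$, so that $\dim V_\fh(a)^{0,2}=1$. For very general $a$ we thus have $H^1(X;\cJ_a)=0$, although $\Pic\wt X_a\neq\Pic X$.

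\section{The general case}

\subsection{Surfaces}

\begin{theorem}\label{NL}
Let $n=2$, assume $(*)$, and let $a$ be very general. Then $\pi^*\colon\Pic X\to\Pic\wt X_a$ fails to be an isomorphism if and only if $(G,X,L)$ is exceptional or is $(SO_5,\PP^2,\cO(1))$. The representation $\fh$ occurs in $\NS(\wt X_a)_\QQ$ if and only if $(G,X,L)$ is exceptional.
\end{theorem}

\begin{proof}
Suppose that a nontrivial irreducible representation $\chi$ occurs in $\NS(\wt X_a)_\QQ$. By Corollary~\ref{dichotomy}, $H^0(X;K_X\otimes L^{e(\chi)})=0$. By Lemma~\ref{adjoint}, either $e(\chi)=1$, or $e(\chi)=2$ and $(X,L)=(\PP^2,\cO(1))$. By Lemma~\ref{exponents}, we are then in one of the three situations of Section~4. We saw there that $\chi$ does occur in each of them, and that $\chi=\fh$ in the first two only. In all other cases $W$ acts trivially on $\NS(\wt X_a)_\QQ$. The invariant part of $H^2(\wt X_a;\QQ)$ is $\pi^*H^2(X;\QQ)$, so $\pi^*$ is an isomorphism by Lemma~\ref{Picard}.
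\end{proof}

Together with Proposition~\ref{lattice}, this proves Theorem~\ref{vanishing}(ii).

\begin{corollary}
Let $n=2$, assume $(*)$, and suppose that $(G,X,L)$ is not exceptional. If a family of Higgs bundles, parametrized by a scheme of finite type, dominates $A$, then some member is of the form $\kappa(a)$. In particular, if $c_2(\ad E)$ is constant in the family, it is equal to $-(L\cdot L)\sum_{\alpha>0}\langle\alpha,\rho^\vee\rangle^2$.
\end{corollary}

\begin{proof}
A dense constructible subset of $A$ contains a very general point. The displayed number is $c_2(\ad E_0)$.
\end{proof}

\begin{remark}
(1) Suppose that $\Pic\wt X_a=\Pic X$, and let $W'\subseteq W$ be generated by reflections, for example the stabilizer of a weight. Then $\Pic(\wt X_a/W')=\Pic X$ as well. Indeed, a line bundle on the quotient which becomes trivial on $\wt X_a$ is given by a character of $W'$, and this character is trivial because every reflection has a fixed point. For $G=PGL_m$ this recovers the theorem of \cite{SW} on spectral surfaces, and decides the cases $m=2,3$.

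(2) Part (i) of Theorem~\ref{vanishing} does not extend to surfaces. Let $L$ be globally generated, let $E$ be trivial, and let $\varphi\in\fg\otimes H^0(X;L)$ be general. The nonregular elements have codimension three in $\fg$. So if $n=2$, then $(E,\varphi)$ is regular, but $E\not\cong E_0$.
\end{remark}

\subsection{Curves}

Now let $n=1$, assume $(*)$, and suppose that $(G,X,L)$ is not exceptional. Let $S=X_\KK$, so that $\wt S$ is the generic fiber of $\mathcal X\to A$. It is smooth and integral, and $H^0(\wt S;\cO)=\KK$ by (\ref{direct}). Every line bundle on $\wt S$ extends to the smooth variety $\mathcal X$, which is an affine bundle over a vector bundle over $X$. Hence
\begin{equation}\label{onto}
\Pic X\to\Pic\wt S\quad\text{is surjective.}
\end{equation}

Fix a root $\alpha$ and let $\cD\subseteq\mathcal X$ be the divisor $\alpha=0$. It is an affine bundle over the total space of $\Ker\alpha\otimes L$, so it is smooth and irreducible of dimension $\dim A$. It maps onto $A$, since $L$ is ample. Its generic fiber $D_\alpha$ is therefore $\Spec\CC(\cD)$. This verifies all of the hypotheses of Proposition~\ref{criterion} except (b). To verify (b), we consider pairs of ramification points.

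Let $\Omega\subseteq X\times X$ be the dense open set of pairs of distinct points which are separated by $|L|$. Such pairs are separated by all positive powers of $L$. Let $\cD_2$ be the preimage of $\Omega$ in $\cD\times_A\cD$. It is an affine bundle over a vector bundle over $\Omega$. Thus $\cD_2$ is irreducible of dimension $\dim A$, and $\CC(X\times X)$ is algebraically closed in $\CC(\cD_2)$.

\begin{lemma}\label{pairs}
For general $a\in A$, the image $B_a\subseteq X$ of the fiber of $\cD$ over $a$ has at least three points, and every pair of distinct points of $B_a$ lies in $\Omega$. In particular $\cD_2$ dominates $A$, and both projections $\cD_2\to\cD$ are dominant.
\end{lemma}

\begin{proof}
The set $B_a$ is the zero set of the section $\delta_\alpha(a)$. Since $\delta_\alpha$ is reduced and $L$ is globally generated, this section has simple zeros for general $a$. There are $|W\alpha|\deg L$ of them. This number is less than three only if $G=PGL_2$ and $\deg L=1$, which is the exceptional case.

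Fix $x\neq x'$. As $L^h$ is very ample, the values $a_r(x)$ and $a_r(x')$ can be prescribed independently. By Lemma~\ref{Coxeter}, the set of $a$ with $x,x'\in B_a$ then has codimension two in $A$. The pairs outside $\Omega$ form a set of dimension at most one, so for general $a$ none of them occurs.
\end{proof}

\begin{lemma}\label{double}
An \'etale double cover of $\wt S$ which has a section over $D_\alpha$ is trivial.
\end{lemma}

\begin{proof}
The cover consists of the square roots of a trivialization of $M^2$, for some line bundle $M$. By (\ref{onto}), $M$ is the pullback of a line bundle $M_0$ on $X$, necessarily of degree zero. By (\ref{direct}), $H^0(\wt S;M^2)=H^0(X;M_0^2)\otimes\KK$, and this space has dimension one. Over the generic point of $X$, the cover is therefore obtained by adjoining a square root of a product $f\gamma$, with $f\in\KK^*$ and $\gamma\in\CC(X)^*$. By hypothesis $f\gamma=\theta^2$ for some $\theta\in\CC(\cD)$. Since $\wt S$ is normal, it is enough to show that $f$ and $\gamma$ are squares in $\KK$ and $\CC(X)$.

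Write a point of $\cD_2$ as $(y,y')$, lying over $(x,x')\in\Omega$. Then
$$\gamma(x)/\gamma(x')=\big(\theta(y)/\theta(y')\big)^2.$$
So the left side is a square in $\CC(\cD_2)$, and hence in $\CC(X\times X)$. Fixing a general $x'$, we find that $\gamma$ is a square. We may thus take $\gamma=1$.

Now $\theta(y)/\theta(y')$ is a constant $\epsilon=\pm1$ on the irreducible variety $\cD_2$. By Lemma~\ref{pairs}, a general fiber of $\cD\to A$ contains three points with distinct images in $X$, and any two such points give a point of $\cD_2$. Hence $\epsilon^2=\epsilon$, that is, $\epsilon=1$. So $\theta$ takes the same value at any two points of a general fiber with distinct images in $X$. Two points with the same image can be compared through a third. Thus $\theta$ is constant on a general fiber, so that $\theta\in\KK$ and $f$ is a square.
\end{proof}

By Proposition~\ref{criterion}, $H^1(X_\KK;\cJ_a)=0$. The exceptional case was treated in Remark~\ref{line}. Theorem~\ref{vanishing} is now proved. \qed

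\subsection{Reductive groups}

Finally, let $G'$ be a connected reductive group with center $Z'$ and maximal torus $T'$. Then $\overline G=G'/Z'$ is a product of simple adjoint groups. The characteristic $a$ of a $G'$-Higgs bundle consists of the central part of the Higgs field and the characteristic $\bar a$ of the associated $\overline G$-Higgs bundle.

\begin{corollary}\label{reductive}
Suppose that $L$ is globally generated. If $n\leq2$, suppose also that every simple factor of $\overline G$ satisfies $(*)$ and that none is exceptional.
\begin{enumerate}
\item[\rm (i)] Let $n\geq2$. Take $a$ general if $n\geq3$, and very general if $n=2$. A $G'$-Higgs bundle with characteristic $a$ exists if and only if there is a $T'$-bundle on $X$ for which the line bundle attached to every simple root is $L$. In this case $H^1(X;Z')$ acts simply transitively on the isomorphism classes of such Higgs bundles.
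\item[\rm (ii)] Let $n=1$. The Hitchin morphism on the stack of $G'$-Higgs bundles of topological type $\delta\in\pi_1(G')$ has a rational section if and only if the image of $\delta$ in $\pi_1(\overline G)$ is the class of $(\deg L)\rho^\vee$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the main theorem, the associated $\overline G$-Higgs bundle must be $\kappa(\bar a)$. It has no nontrivial automorphisms: by Theorem~\ref{gerbe} an automorphism is a constant element of $T'/Z'$ on which every root is trivial. So the Higgs bundles in (i) correspond to the lifts of $E_0$ to $G'$. These are the same as the lifts to $T'$ of the $T'/Z'$-bundle induced from $L$ by $\rho^\vee$. If a lift exists, the set of lifts is a torsor under $H^1(X;Z')$. This proves (i).

In (ii), the condition is necessary because $E_0$ has type $(\deg L)\rho^\vee$. If it holds, then $\delta$ is represented by a cocharacter of $T'$ which lifts $(\deg L)\rho^\vee$. Since $\Pic^0X$ is divisible, every $T'/Z'$-bundle of degree zero lifts to a $T'$-bundle of degree zero. Hence $E_0$ has a lift of type $\delta$, and $\kappa$ lifts to a section.
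\end{proof}

\end{document}
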